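# The width of the antiperiodic gaps of elliptic Euler solutions, uniformly in the eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Wu and Zhu proved that the two antiperiodic degeneracy curves in each pair of the elliptic Euler family are distinct for $0<e<1$. We determine how far apart they are. One explicit formula, involving an elliptic nome, gives the width of the $n$th gap with relative error $O(1/n)$, uniformly on the whole interval $0<e<1$. This error rate is optimal. We also show that the $n$th gap opens at $e=0$ to exact order $e^{2n+1}$, and we compute the coefficient.

## 1. Introduction

The essential variational equation of the elliptic Euler solutions of the three-body problem is

$$v''+2Jv'=\rho^{-1}Dv,\qquad v=(x,y)^T,\qquad \rho=1+e\cos t. \tag{1}$$

Here $J(x,y)=(-y,x)$, $D=\operatorname{diag}(a,-\beta)$ and $a=2\beta+3$. As in [ZL, HWZ], we allow all $\beta>0$. Put $N=\operatorname{diag}(1,-1)$. The symmetry $v(t)\mapsto Nv(-t)$ splits the antiperiodic problem into two *sectors* on $[0,\pi]$:

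$$\begin{aligned}
(+)&\qquad x'(0)=0,\quad y(0)=0,\quad x(\pi)=0,\quad y'(\pi)=0,\\
(-)&\qquad x(0)=0,\quad y'(0)=0,\quad x'(\pi)=0,\quad y(\pi)=0.
\end{aligned}$$

### Known results

We use the following two results.

**A** (Zhou–Long [ZL, Theorem 1.3]; Hu–Wu–Zhu [HWZ, Theorem 1.1, Remarks 1.2–1.3]). The parameters at which sector $(\pm)$ has a nonzero solution form continuous curves $\beta_n^\pm(e)$, for $n\ge1$ and $0\le e<1$. For $0<e<1$,

$$\beta_1^+<\beta_1^-<\beta_2^+<\beta_2^-<\cdots.$$

At $\beta_n^\pm$, the operator $-\partial_t^2-2J\partial_t+\rho^{-1}D$ has Morse index $n$ and nullity $1$ in sector $(\pm)$. Both curves start at

$$\beta_n^0=\tfrac14\Big(p_n^2-3+\sqrt{9p_n^4-14p_n^2+9}\Big),\qquad p_n=n+\tfrac12 .$$

Thus the Euler part of the main theorem of [HWZ] is the positivity of the gap

$$g_n(e)=\beta_n^-(e)-\beta_n^+(e).$$

**B** (Hu–Portaluri–Wu [HPW, §1 and Theorem F(i)]). Let $L=\log\frac1{1-e}$. As $e\to1$, we have $g_1\to\frac18$, and $g_n\sim2\pi^2(2n-1)/L^2$ for each fixed $n\ge2$.

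The other known quantitative results also concern the ends of the eccentricity range.

- Theorem E(ii) of [HPW] gives $g_n$ up to $o(1/L)$ as $e\to1$, provided $n/L$ stays in a compact subset of $(0,\infty)$.
- Hu and Wu [HW3] give the Floquet asymptotics as $e\to1$ with $\beta$ fixed.
- Martínez, Samà and Simó [MSS] computed expansions of the first two pairs near $e=0$.

To my knowledge, the size of $g_n(e)$ at a fixed eccentricity was unknown, as was its order of vanishing at $e=0$ for general $n$.

The main theorem of [HWZ] also separates the single Lagrangian pair. That gap is already known to have order $e(1-e)^{1/4}$, by combining the separation with [HLS] and [HW1, Theorem 1.2]. We therefore treat only the Euler pairs.

### New results

Let $K=K(k)$ and $K'=K(k')$ be the complete elliptic integrals, and $q$ the nome, where

$$k^2=\frac{2e}{1+e},\qquad k'^2=1-k^2,\qquad q=\exp(-\pi K'/K).$$

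Define

$$G_n(e)=\frac{\pi(1+e)(2n+1)}{K^2}\,\arctan\big(q^{2n+1}\big).$$

**Theorem 1.** *There is an absolute constant $C$ such that*

$$\left|\log\frac{g_n(e)}{G_n(e)}\right|\le\frac Cn\qquad\text{for all } n\ge2 \text{ and all } 0<e<1 .$$

*The rate $1/n$ cannot be improved. The first gap satisfies $C^{-1}e^3\le g_1(e)\le Ce^3$ for $0<e<1$.*

**Theorem 2.** *Fix $n\ge1$ and evaluate $a,D$ at $\beta=\beta_n^0$. With $p_j=j+\frac12$, set*

$$P_j=\begin{pmatrix}p_j^2&2p_j\\2p_j&p_j^2\end{pmatrix},\qquad \gamma_n=\binom{2p_n}{-p_n^2-a},\qquad \gamma_j=(P_j+D)^{-1}P_j\gamma_{j+1}\quad(0\le j<n).$$

*Then $g_n(e)=c_ne^{2n+1}+O_n(e^{2n+3})$ as $e\to0$, where*

$$c_n=\frac{\gamma_0\cdot|D|\gamma_0}{4^n\big((p_n^2+a)^2-8p_n^2\big)}>0 .$$

Theorem 1 replaces $g_n>0$ by matching upper and lower bounds for every pair and every eccentricity. It has the following special cases.

- At fixed $e$, the gaps decay exponentially: $g_n\sim\pi(1+e)(2n+1)K^{-2}q^{2n+1}$ as $n\to\infty$.
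- Since $q\sim e/8$ as $e\to0$, we get $c_n=\frac{4(2n+1)}{\pi\,8^{2n+1}}\,(1+O(1/n))$.
- In the regime of [HPW, Theorem E(ii)], the error in the gap improves from $o(L^{-1})$ to $O(L^{-2})$.

The constant $C$ is not computed. Result B is used only for finitely many $n$ and for the optimality of the rate.

The gap can be exponentially small, so expanding the two curves separately does not detect it. Instead we prove an exact identity, Proposition 4. It expresses the splitting through the *large* value of a solution at a complex zero of $\rho$, and that value can be estimated with small relative error.

**Conventions.** In Sections 2–6, the constants $c,C>0$ and those implied by $O$ and $\asymp$ are absolute. Where $n$ appears we assume $n\ge n_0$, and we enlarge the absolute constant $n_0$ finitely many times. The dot product is bilinear. The letter $e$ always denotes the eccentricity.

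## 2. An exact identity

Solutions of (1) have the constant symplectic pairing

$$\Omega(w,v)=w\cdot v'-w'\cdot v+2\,w\cdot Jv .$$

The zeros of $\rho$ are $t_*+2\pi\mathbb Z$ and their conjugates, where $t_*=\pi+i\operatorname{arcosh}(1/e)$.

For $e<1$, the next lemma appears in Hu and Wu [HW2]. They use the local monodromies at $t_*$ and $i\infty$ to give another proof of strict separation. We include a short proof that also covers $e=1$.

**Lemma 3.** *Let $0<e\le1$. Every solution on $\operatorname{Im}t>\operatorname{Im}t_*$ satisfies $v(t+2\pi)-2v(t)+v(t-2\pi)=0$.*

*Proof.* Put $z=\exp(it)$. Since $\rho^{-1}=O(z)$, the point $z=0$ is regular singular. Its indicial matrix is $-j^2+2ijJ$, with exponents $0,0,\pm2$. Hence the monodromy $T$ is unipotent.

In a power series solution $\sum_{j\ge0}v_jz^j$, the equation at $j=0$ leaves $v_0\in\mathbb C^2$ free. The only resonance, $j=2$, imposes at most one condition and introduces one new parameter. Such series converge, so $\dim\ker(T-I)\ge2$.

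The map $T$ preserves $\Omega$. Jordan blocks of a given odd size occur in pairs in a unipotent symplectic matrix, so the type $(3,1)$ is impossible. Therefore $(T-I)^2=0$. ∎

**Proposition 4.** *Let $0<e<1$ and $s=\sqrt{1-e^2}$. Continue solutions vertically from the real axis; they have finite limits at the zeros of $\rho$. If $w$ is an antiperiodic solution and $v$ is any solution, then*

$$\Omega(w,v)=\frac{\pi}{2s}\,Dw(t_*)\cdot\big(v(t_*)+v(t_*-2\pi)\big). \tag{2}$$

*Proof.* We have $\rho'(t_*)=is$. The Frobenius method gives a holomorphic matrix solution $\Phi=(t-t_*)I+O((t-t_*)^2)$. It also shows that every solution has the local form

$$v=\text{holomorphic}+\frac{\log(t-t_*)}{is}\,\Phi\,Dv(t_*).$$

Letting $t\to t_*$ gives $\Omega(v,\Phi c)=v(t_*)\cdot c$ for $c\in\mathbb C^2$.

Regard all solutions as functions on the plane slit vertically outward from each zero of $\rho$. Continue $v$ from the strip $|\operatorname{Re}t|<\pi$ across the two adjacent upper slits. To the right it becomes $v-\frac{2\pi}s\Phi Dv(t_*)$. To the left it becomes $v+\frac{2\pi}s\Phi(\cdot+2\pi)Dv(t_*-2\pi)$. Lemma 3 therefore gives

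$$v(t+2\pi)-2v(t)+v(t-2\pi)=\frac{2\pi}s\big[\Phi(t+2\pi)Dv(t_*)-\Phi(t)Dv(t_*-2\pi)\big].$$

Apply $\Omega(w,\cdot)$. Since $w$ is antiperiodic, shifting the second argument by $\pm2\pi$ changes the sign of the pairing. This gives (2). ∎

Uniformity as $e\to1$ will require the following fact.

**Lemma 5.** *Let $e=1$ and $\beta\ge\frac18$. Suppose a solution on $(-\pi,\pi)$ satisfies $v(-t)=\pm Nv(t)$, and $v=O((\pi-t)^{3/2})$ as $t\to\pi$. Then $v=0$.*

*Proof.* The exponents at $\pi$ are $\frac12\pm\sqrt{2a+\frac14}$ and $\frac12\pm i\sqrt{2\beta-\frac14}$. Only $\alpha=\frac12+\sqrt{2a+\frac14}>3$ has real part greater than $\frac12$.

If $v\ne0$, we may therefore normalize it as $v=(\pi-t)^\alpha F(t)$, with $F$ holomorphic at $\pi$ and $F(\pi)=(1,0)^T$. Uniqueness of this Frobenius solution gives $F(2\pi-t)=NF(t)$. Continuing above $\pi$, we obtain, for small $r>0$,

$$v(\pi+r)=\exp(-i\pi\alpha)\,Nv(\pi-r)=\pm\exp(-i\pi\alpha)\,v(r-\pi).$$

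Lemma 3 forces $\pm\exp(-i\pi\alpha)=1$. So $\alpha\ge4$ is an integer, and $v$ is entire and $2\pi$-periodic.

The exponents at $z=0$ and $z=\infty$ show that $v$ is a trigonometric polynomial of degree at most $2$. Its component $y$ vanishes to order at least $5$ at $\pi$, so $y=0$. Then (1) gives $x'=0$, and hence $x=0$, a contradiction. ∎

## 3. Elliptic coordinates and the location of the curves

Put $t=2\operatorname{am}(u,k)$ and $d=\operatorname{dn}(u,k)$. Then $\rho=(1+e)d^2$ and $dt/du=2d$, and $[0,\pi]$ becomes $[0,K]$. With derivatives now taken in $u$, equation (1) reads

$$v''-\frac{d'}d v'+4dJv'=\operatorname{diag}(\hat a,-\hat\beta)\,v,\qquad \hat a=\frac{4a}{1+e},\quad\hat\beta=\frac{4\beta}{1+e}. \tag{3}$$

Write $v=\sqrt{d/k'}\,(\xi,\eta)^T$. Using $d'^2=(1-d^2)(d^2-k'^2)$, we get

$$\xi''+(V-\mu^2)\xi=B\eta,\qquad \eta''+(V+\omega^2)\eta=-B\xi, \tag{4}$$

where

$$B=4d\,\partial_u+2d',\qquad V=\frac{3k'^2}{4d^2}-\frac{d^2}4,$$

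$$\omega^2=\hat\beta-\frac{1+k'^2}4=\frac{8\beta-1}{2(1+e)},\qquad \mu^2=2\omega^2+\frac{27}{2(1+e)}>\frac{25}4 .$$

Since $d'(0)=d'(K)=0$, the sector conditions keep their form, with $(\xi,\eta)$ in place of $(x,y)$. Set

$$\kappa=\frac{(n+\frac12)\pi}K,\qquad b=\frac{\pi}{2K'},\qquad \nu=\frac\kappa b,\qquad\text{so that}\quad \exp(-\pi\nu)=q^{2n+1}.$$

We use the standard estimates

$$k'\asymp\exp(-K),\qquad e\asymp k^2\asymp\exp(-2K'),\qquad 0\le1-b\le Ck'^2 .$$

On $[0,K]$ we have $k'/d(u)=d(K-u)$ and

$$|d'|\le d\le C\exp(-u),\quad d''\le2d,\quad |d-1|+|d'|\le Ce,\quad |d^2-\operatorname{sech}^2u|\le Ck'. \tag{5}$$

The exponential bound follows from

$$u\le\int_d^1\frac{dx}{\sqrt{(1-x^2)(x^2-d^2)}}\le\log\frac1d+C.$$

For the last bound, compare $\operatorname{am}u$ with the solution of $\varphi'=\cos\varphi$, $\varphi(0)=0$. This gives $|d-\operatorname{sech}u|\le k'(1+u)$. In particular,

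$$|V|\le\tfrac34,\qquad |V|+d^2\le CW,\qquad W(u):=\exp(-2u)+\exp(-2(K-u)).$$

**Lemma 6.** *At $\beta=\beta_n^\pm$ we have $\omega^2>0$ and, taking $\omega>0$,*

$$|\omega-\kappa|\le\frac{C}{K(1+\kappa)} .$$

*If $K'>3$, then also*

$$\omega^2=h(\kappa^2)+O(e),\qquad h(x):=x-\frac12-\frac{16x}{x+\mu^2-\frac12}.$$

*Proof.* Up to a positive constant, the quadratic form of the sector is

$$\int_0^K\big(\eta'^2-(V+\omega^2)\eta^2\big)+\int_0^K\big(\xi'^2+(\mu^2-V)\xi^2-2\eta B\xi\big).$$

Its domain is $H^1$ with the Dirichlet conditions of the sector. The minimum of the second integral over $\xi$ is $-\Sigma(\eta)$, where

$$0\le\Sigma(\eta)=\sup_{\xi\ne0}\frac{(\int\eta B\xi)^2}{\int(\xi'^2+(\mu^2-V)\xi^2)}\le C\int d^2\eta^2 .$$

Hold $\mu$ at its given value. By Result A, $\omega^2$ is the $(n+1)$st eigenvalue of the form $\int(\eta'^2-V\eta^2)-\Sigma(\eta)$. By min–max, it lies between the $(n+1)$st eigenvalues of $-\partial_u^2\pm CW$, with one Dirichlet end and one Neumann end.

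For these scalar operators at energy $z^2>0$, define the Prüfer angle by $\tan\phi=z\eta/\eta'$. It satisfies

$$\phi'=z\mp Cz^{-1}W\sin^2\phi .$$

Its increment over $[0,K]$ is thus $zK+O(1/z)$.

For $z\le1$ the increment is $zK+O(1)$. To see this, choose $u_0$ with $2C\int_{u_0}^\infty(1+u)^2\exp(-2u)\,du<1$. On $[0,\min(u_0,K/2)]$ the increment is bounded, by Sturm comparison. On $[u_0,K/2]$, the solution with $\phi(u_0)=0$ satisfies $|\phi-z(u-u_0)|\le z$. This follows by a continuity argument, since the inequality implies $\sin^2\phi\le z^2(1+u)^2$. The increments of any two solutions differ by less than $\pi$. The half $[K/2,K]$ is treated by symmetry.

The $(n+1)$st eigenvalue has increment $(n+\frac12)\pi=\kappa K$. For $n\ge n_0$ it is therefore positive, and $z=\kappa+O(1/(K(1+\kappa)))$. This proves the first assertion.

Now let $K'>3$. Then $K\asymp1$ and $\mu\asymp n$. Replacing $d,d',V$ by $1,0,\frac12$ changes the reduced form by $O(e)\int\eta^2$. The new form is diagonal in the sine or cosine basis with frequencies $\kappa_j=(j+\frac12)\pi/K$, and its eigenvalues are $h(\kappa_j^2)$. Since $h$ is increasing for large $\mu$, min–max gives the second assertion. ∎

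Consequently, throughout the gap $\beta_n^+\le\beta\le\beta_n^-$,

$$\omega=\kappa\big(1+O(1/n)\big),\quad K\omega\asymp n,\quad \omega^2-\kappa^2=O(1/K),\quad \frac{k'}{\omega}+\frac1{K\mu}\le\frac Cn. \tag{6}$$

Also $\hat a\asymp\hat\beta\asymp\mu^2\asymp(1+\omega)^2$.

## 4. The real segment

Call a real solution of (4) *admissible* for a sector if it satisfies the first three of that sector's four conditions. Let $\eta_0$ solve $\eta_0''+\omega^2\eta_0=0$ with the same Cauchy data as $\eta$ at $K/2$. Let $A=(\eta_0^2+\eta_0'^2/\omega^2)^{1/2}$ be its amplitude.

**Lemma 7.** *If $K\omega$ exceeds an absolute constant, every admissible solution satisfies*

$$\mu|\xi|+|\xi'|\le CAd,\qquad \mu|\eta-\eta_0|+|\eta'-\eta_0'|\le CAW. \tag{7}$$

*Proof.* We first prove (7) with $A$ replaced by $M=\max_{[0,K]}(|\eta|+|\eta'|/\mu)$.

By (5),

$$|B\eta|\le C\mu Md,\qquad (-\partial_u^2+\mu^2-V)d\ge\tfrac12\mu^2d .$$

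Since $d'$ vanishes at both ends, the maximum principle gives $|\xi|\le CMd/\mu$. The equation then gives $|\xi''|\le C\mu Md$. Interpolation on intervals of length $1/\mu$ gives $|\xi'|\le CMd$. Hence $|B\xi|\le CMd^2$ and $|\eta''+\omega^2\eta|\le CMW$.

Apply Duhamel's formula from $K/2$, using $|\sin\omega x|/\omega\le C(1+|x|)/\mu$. It yields

$$\mu|\eta-\eta_0|+|\eta'-\eta_0'|\le CMW. \tag{8}$$

It remains to show that $M\le CA$. By (8), $M\le2A+CM/\mu$, which suffices when $\mu$ is large. So if the lemma fails, there is a sequence with $\omega$ bounded, $K\to\infty$, $M=1$ and $A\to0$.

On $[K/2,K]$ we have $B\xi=O(\exp(-K))$, and thus

$$|\eta(u)|\le A+CK^2\exp(-K)+C\int_{K/2}^u(K-x)W(x)|\eta(x)|\,dx .$$

By Gronwall's inequality, $\eta\to0$ uniformly there. Duhamel's formula then gives the same for $\eta'$. Together with (8), this shows that the maximum $M=1$ is attained at bounded $u$.

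A subsequence therefore converges locally in $C^1$ to a nonzero solution of (4) on $[0,\infty)$, with $e=1$, $d=\operatorname{sech}u$ and $\beta\ge\frac18$. The limit satisfies the sector conditions at $0$ and is $O(\exp(-u))$. Since now $d=\cos(t/2)$, the function $v=\sqrt d\,(\xi,\eta)^T$ contradicts Lemma 5. ∎

For the rest of this section, $\beta_n^+\le\beta\le\beta_n^-$. Near $u=K$ we compare with a hypergeometric limit equation, as is done for Lamé's equation in [V]. The equation $f''+(\omega^2+\frac34\operatorname{sech}^2p)f=0$ has the Legendre solution

$$f(p)=\Gamma(1+i\omega)\,\mathsf P_{1/2}^{-i\omega}(-\tanh p)=\exp(i\omega p)\,{}_2F_1\Big(-\tfrac12,\tfrac32;1+i\omega;\tfrac{1+\tanh p}2\Big).$$

For $p\le0$, the series gives

$$\mu|f-\exp(i\omega p)|+|f'-i\omega\exp(i\omega p)|\le C\exp(2p).$$

By [DLMF, 14.5.1–2] and the reflection formula for $\Gamma$,

$$\frac{f'(0)}{f(0)}=\frac{2\,\Gamma(\frac54+\frac{i\omega}2)\,\Gamma(\frac14+\frac{i\omega}2)}{\Gamma(\frac34+\frac{i\omega}2)\,\Gamma(-\frac14+\frac{i\omega}2)}=-\lambda+i\ell,$$

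where

$$\lambda(\omega)=\frac{\omega^2+\frac14}{4\pi^2}\Big|\Gamma\Big(\frac14+\frac{i\omega}2\Big)\Big|^4,\qquad \ell(\omega)=\lambda(\omega)\sinh\pi\omega .$$

The Wronskian of $f$ and $\bar f$ gives $|f(0)|^2=\omega/\ell$. Stirling's formula gives, for $\omega>0$,

$$\ell\asymp\omega,\qquad \lambda+|\lambda'|+|\ell'|\le C,\qquad \Big|\frac{d}{d\omega}\log\frac{\ell}{\omega}\Big|\le\frac C{(1+\omega)^2}. \tag{9}$$

For an admissible solution, define $R\ge0$ and $\theta$ by

$$(\ell\eta,\,-\eta'-\lambda\eta)\big|_{u=K}=R\,(\cos\theta,\sin\theta).$$

Consider $\mathcal W(u)=\eta'(u)f(u-K)-\eta(u)f'(u-K)$. By (5) and (7), $\mathcal W'=O(A\exp(-K))$ on $[K/2,K]$. At the two ends,

$$|\mathcal W(K/2)|=\omega A+O(A\exp(-K)),\qquad |\mathcal W(K)|=|f(0)|R .$$

Since $K\exp(-K)/\omega=O(1/n)$, we conclude that

$$R^2=\ell\omega A^2\,\big(1+O(1/n)\big). \tag{10}$$

Write $\omega_\pm$ for the value of $\omega$ at $\beta_n^\pm$, and put $S(x)=1/\sinh\pi x$.

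**Lemma 8.** *The admissible solutions for sector $(+)$ form a line. Suppose that at $\omega_-$ its nonzero elements satisfy $\eta'(K)=-m\,\eta(K)$ with $m>0$. Then*

$$K(\omega_--\omega_+)=\big(1+O(1/n)\big)\int_{-S(\omega_-)}^{-S(\omega_-)+m/\ell(\omega_-)}\frac{dx}{1+x^2}. \tag{11}$$

*Proof.* The admissible space has dimension at least one. By (7) and (10), the map to $(\eta(K),\eta'(K))$ is injective on it. The conditions at $0$ make $\Omega$ vanish on this space. At $K$, the pairing $\Omega$ is a nonzero multiple of the Wronskian of the $\eta$-components. So the dimension is one, and we may choose a generator depending smoothly on $\omega$.

Let a dot denote $\partial_\omega$. Since $\partial_\omega(\mu^2)=4\omega$, Green's identity and (7) give

$$(\eta'\dot\eta-\eta\dot\eta')(K)=2\omega\int_0^K(\eta^2-2\xi^2)=\omega KA^2\,\big(1+O(1/n)\big).$$

Here we used $\int_0^K\eta_0^2=A^2(K/2+O(1/\omega))$. By (9) and (10),

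$$\dot\theta=\frac{\ell\,(\eta'\dot\eta-\eta\dot\eta')(K)}{R^2}-\frac{\dot\lambda}\ell\cos^2\theta-\frac{\dot\ell}\ell\sin\theta\cos\theta=K\big(1+O(1/n)\big).$$

The same estimate holds for the derivative of $\Theta=\theta+\arctan S(\omega)$, because the added term has derivative $-\pi/\cosh\pi\omega=O(1/\omega)$.

Since $\lambda/\ell=S(\omega)$, we have $\Theta\in\pi\mathbb Z$ exactly when $\eta'(K)=0$, that is, when sector $(+)$ is degenerate. Normalize $\Theta(\omega_+)=0$. The ordering in Result A then gives $0<\Theta(\omega_-)<\pi$.

At $\omega_-$ we have $\tan\theta=m/\ell-S>-S$. Hence $\Theta(\omega_-)=\arctan(m/\ell-S)+\arctan S$, which is the integral in (11). ∎

## 5. The vertical segment

Take $\beta=\beta_n^-$. Let $w_\varepsilon$ be the solution of (3) with

$$w_\varepsilon(K)=(\varepsilon,0)^T,\qquad \partial_uw_\varepsilon(K)=(0,1)^T .$$

The eigenfunction of sector $(-)$ has $\eta(K)=0$. By (10) it has $|\eta'(K)|\asymp\omega A$, and by (7) it has $|\xi(K)|\le Ck'A/\mu$. It is therefore a multiple of some $w_\varepsilon$ with

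$$|\varepsilon|\le\frac{C}{\mu n}. \tag{12}$$

The segment $u=K+i\tau$, $0\le\tau\le K'$, corresponds to the segment from $\pi$ to $t_*$. On it, $w_\varepsilon=(X,iY)^T$ with $X$ and $Y$ real.

**Lemma 9.** *For every real $\varepsilon$ satisfying (12),*

$$Y(K')=Y_*\big(1+O(1/n)\big),\qquad X(K')=O(Y_*/n),$$

*where $Y_*=\big(\pi b\,(\kappa^2+b^2/4)\,\lambda(\nu)\big)^{-1/2}$.*

*Proof.* In this proof derivatives are taken in $\tau$, and $r=K'-\tau$. On the segment, $d=k'\operatorname{sn}(r,k')$ decreases from $k'$ to $0$, and $V\ge\frac12$. With $H=-d'/d\ge0$, equation (3) becomes

$$X''+HX'+\hat aX=-4dY',\qquad Y''+HY'-\hat\beta Y=-4dX'. \tag{13}$$

The initial data are $(X,X',Y,Y')=(\varepsilon,0,0,1)$. For $(\tilde X,\tilde Y)=\sqrt{k'/d}\,(X,Y)$ the equations are

$$\begin{aligned}
\tilde X''+(\mu^2-V)\tilde X&=-4d\tilde Y'-2d'\tilde Y,\\
\tilde Y''-(\omega^2+V)\tilde Y&=-4d\tilde X'-2d'\tilde X.
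\end{aligned} \tag{14}$$

We compare with the solution of

$$\chi''=(\kappa^2+V_*)\chi,\qquad V_*=\tfrac34b^2\sec^2b\tau,\qquad \chi(0)=0,\quad\chi'(0)=1 .$$

Explicitly,

$$\chi=\frac{\sin b\tau}{b\sqrt{\cos b\tau}}\;{}_2F_1\Big(\tfrac14+\tfrac{i\nu}2,\tfrac14-\tfrac{i\nu}2;\tfrac32;\sin^2b\tau\Big).$$

Gauss's summation formula gives

$$\lim_{\tau\to K'}\sqrt{d/k'}\,\chi=\frac{b^{-3/2}\,\Gamma(\frac32)}{|\Gamma(\frac54+\frac{i\nu}2)|^2}=Y_* .$$

Set $\tau_0=0$ if $K'\le3$, and $\tau_0=K'-2$ otherwise. Then

$$V-V_*=O(k'^2)\qquad\text{on }[\tau_0,K'). \tag{15}$$

Indeed, the poles $3/(4r^2)$ cancel. For $K'\le3$, the difference is analytic in $(r/K',k'^2)$ on a compact set and vanishes at $k'=0$. For $K'>3$, it is bounded and $k'\asymp1$.

*Step 1: reaching $\tau_0$ when $K'>3$.* Here $K\asymp1$ and $\kappa\asymp\mu\asymp n$. Apply Lemma 6, and apply (5) with modulus $k'$. On $[0,\tau_0]$ they give

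$$|d-1|+|d'|+|V-\tfrac12|+|\omega^2-h(\kappa^2)|\le C\exp(-2r).$$

Write (14) as $Z'=\mathsf AZ+\Pi$, where $Z=(\kappa\tilde Y,\tilde Y',\mu\tilde X,\tilde X')$. The constant matrix $\mathsf A$ is obtained by replacing $d,d',V,\omega^2$ with $1,0,\frac12,h(\kappa^2)$. Then $\Pi_1=\Pi_3=0$, and

$$|\Pi_2|\le C\exp(-2r)\big(|Z|/n+|Z_4|\big),\qquad |\Pi_4|\le C\exp(-2r)|Z| .$$

The characteristic polynomial of $\mathsf A$ is

$$\big(z^2-h(\kappa^2)-\tfrac12\big)\big(z^2+\mu^2-\tfrac12\big)-16z^2 .$$

Its roots are exactly $\pm\kappa$ and a purely imaginary pair. Moreover, $\mathsf A$ differs by $O(1)$ from the normal matrix

$$\begin{pmatrix}0&\kappa\\\kappa&0\end{pmatrix}\oplus\begin{pmatrix}0&\mu\\-\mu&0\end{pmatrix},$$

whose eigenvalues are at mutual distance $\asymp n$. The spectral projections of the two matrices thus differ by $O(1/n)$. For $\tau\ge0$ this gives

$$\exp(\tau\mathsf A)=\begin{pmatrix}\cosh\kappa\tau&\sinh\kappa\tau\\\sinh\kappa\tau&\cosh\kappa\tau\end{pmatrix}\oplus(\text{a rotation})+O\big(\exp(\kappa\tau)/n\big).$$

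Gronwall's inequality gives $|Z|\le C\exp(\kappa\tau)$. The first equation of (14) now reads $\tilde X''+\mu^2\tilde X=O(\exp(\kappa\tau))$. With (12), it gives $Z_3,Z_4=O(\exp(\kappa\tau)/n)$. Duhamel's formula then yields

$$(Z_1,Z_2)=(\sinh\kappa\tau,\cosh\kappa\tau)+O\big(\exp(\kappa\tau)/n\big).$$

The same holds for $(\kappa\chi,\chi')$, because $\int_0^{\tau_0}V_*\le\frac38$.

Put $E=(\hat aX^2+X'^2)^{1/2}$. Since $\tau_0>1$, we obtain at $\tau_0$

$$\frac{\tilde Y}\chi=1+O\Big(\frac1n\Big),\qquad \frac{\tilde Y'}{\tilde Y}-\frac{\chi'}\chi=O\Big(\frac1K\Big),\qquad Y'\ge c\mu Y\ge0,\qquad E\le\frac CnY'. \tag{16}$$

When $K'\le3$, the relations (16) follow directly from the initial data, the first two as limits at $0$.

*Step 2: removing the coupling on $[\tau_0,K')$.* Let $U$ solve $U''+HU'=\hat\beta U$ with the Cauchy data of $Y$ at $\tau_0$. Since $(U'/d)'=\hat\beta U/d$, both $U$ and $U'$ are positive on $(\tau_0,K')$, and $U'/d$ increases. Also,

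$$\Big(\frac{U'}{d\,U}\Big)'=\frac{\hat\beta-(U'/U)^2}d .$$

So $U'/(d\,U)$ can decrease only where it exceeds $\hat\beta^{1/2}/k'$. With (16), these facts give

$$\frac d{U'}\le\frac{k'}{U'(\tau_0)},\qquad \frac{d\,U}{U'}\le\frac{Ck'}\mu. \tag{17}$$

The equation for $U$ preserves nonnegativity of Cauchy data. Hence the solution with data $(0,1)$ at a point $\tau_1$, together with its derivative, stays between $0$ and $(U,U')/U'(\tau_1)$ afterwards. Duhamel's formula gives

$$|Y-U|\le\delta U,\qquad |Y'-U'|\le\delta U',\qquad \delta(\tau):=\int_{\tau_0}^\tau\frac{4d\,E}{U'} .$$

Since $H\ge0$, the first equation of (13) gives $E'\le4d|Y'|$. Therefore

$$E\le E(\tau_0)+4k'(1+\delta)U .$$

Insert this into the definition of $\delta$. By (16), (17), (6) and $K'-\tau_0\le3$, we get $\delta\le C(1+\delta)/n$. Thus $\delta=O(1/n)$.

The first inequality in (17) also gives $U(K')\ge cU'(\tau_0)$. Since $|X|\le CE/\mu$, we conclude that

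$$Y(K')=U(K')\big(1+O(1/n)\big),\qquad X(K')=O\big(U(K')/n\big).$$

*Step 3: comparison with $\chi$.* The function $\tilde U=\sqrt{k'/d}\,U$ solves $\tilde U''=(\omega^2+V)\tilde U$. Since $\omega^2+V\ge c\mu^2$, the Riccati equation and (16) give $\tilde U'/\tilde U\ge c\mu$. Also $\chi'/\chi>0$.

Let $\Delta=(\log(\tilde U/\chi))'$. By (6) and (15),

$$\Delta'+\Big(\frac{\tilde U'}{\tilde U}+\frac{\chi'}\chi\Big)\Delta=\omega^2-\kappa^2+V-V_*=O(1/K).$$

By (16), $\Delta(\tau_0)=O(1/K)$. Hence

$$\int_{\tau_0}^{K'}|\Delta|\le\frac C{K\mu}\le\frac Cn .$$

So $\tilde U=\chi\,(1+O(1/n))$, and $U(K')=Y_*(1+O(1/n))$. ∎

## 6. Proof of Theorem 1 for $n\ge n_0$

Keep $\beta=\beta_n^-$, and write $\omega=\omega_-$. Apply Proposition 4 with $w=w_\varepsilon$ the antiperiodic eigenfunction, and with $v$ a nonzero admissible solution for sector $(+)$.

Since $v(-t)=Nv(t)$ and $x(\pi)=0$, comparing Cauchy data at $t=\pi$ gives

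$$v(t)+v(t-2\pi)=2\eta'(K)\,w_0 .$$

Evaluate $\Omega$ at $t=\pi$, where $\partial_u=2k'\partial_t$, and use $s=(1+e)k'$. Identity (2) becomes

$$\varepsilon\,\xi'(K)-(1+4k'\varepsilon)\,\eta(K)=\eta'(K)\,\frac{2\pi}{1+e}\,(Dw_\varepsilon\cdot w_0)\big|_{t=t_*}. \tag{18}$$

Apply Lemma 9 to both $w_\varepsilon$ and $w_0$. Since $\hat\beta=\kappa^2+b^2/4+O(1/K)$, it gives

$$\frac{2\pi}{1+e}\,(Dw_\varepsilon\cdot w_0)\big|_{t=t_*}=\frac\pi2\,\hat\beta\,Y_*^2\,\big(1+O(1/n)\big)=\frac{1+O(1/n)}{2b\lambda(\nu)} .$$

By (7) and (10), $|\xi'(K)|\le Ck'R/\omega\le CR/n$. Together with (12), this yields

$$|\varepsilon\,\xi'(K)|\le Cn^{-2}\big(|\eta(K)|+|\eta'(K)|\big).$$

As $b\lambda(\nu)\le C$, this term can be absorbed in (18). We obtain

$$\eta'(K)=-m\,\eta(K),\qquad m=2b\lambda(\nu)\,\big(1+O(1/n)\big)>0 .$$

It remains to evaluate the integral in (11). By Lemma 6 and $1-b\le Ck'^2$,

$$\Big|\frac1{1+\omega}-\frac1{1+\nu}\Big|\le|\omega-\kappa|+\frac{1-b}\kappa\le\frac Cn. \tag{19}$$

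So (9) gives $\ell(\nu)/\nu=(\ell(\omega)/\omega)(1+O(1/n))$. Since $b\nu=\kappa=\omega(1+O(1/n))$, it follows that

$$m/\ell(\omega)=2S(\nu)\,\big(1+O(1/n)\big).$$

There are two cases.

- If $\kappa\le1$, then $K\ge n$, so $b=1+O(1/n)$. Hence $S(\omega)=S(\nu)(1+O(1/n))$.
- If $\kappa\ge1$, then (19) gives $S(\omega)=S(\nu)+O(1/n)$. Translating $x$ by $O(1/n)$ changes $1/(1+x^2)$ by a factor $1+O(1/n)$.

In both cases the integral in (11) equals $1+O(1/n)$ times

$$2\arctan S(\nu)=4\arctan\big(\exp(-\pi\nu)\big)=4\arctan\big(q^{2n+1}\big).$$

Therefore

$$g_n=\frac{1+e}4(\omega_-+\omega_+)(\omega_--\omega_+)=\frac{1+e}4\cdot2\kappa\cdot\frac{4\arctan(q^{2n+1})}K\,\big(1+O(1/n)\big).$$

The right side is $G_n\,(1+O(1/n))$, uniformly in $0<e<1$. ∎

## 7. Small eccentricity and the remaining indices

### Proof of Theorem 2

The argument is a block version of the classical computation for Hill's equation [LK]. We use the Fourier model of [HWZ, §§2.2 and 3.1].

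Let $\Lambda=|D|^{1/2}$. On $\ell^2(\mathbb N_0;\mathbb R^2)$, with $w_{-1}=0$, define the bounded self-adjoint operator

$$(\mathcal Kw)_j=(N+\Lambda P_j^{-1}\Lambda)w_j+\frac e2N(w_{j-1}+w_{j+1})+\sigma\frac e2\,\delta_{j0}\,w_0 .$$

For $\sigma=\pm1$, its kernel is isomorphic to that of sector $(\pm)$. As in [HWZ], we let $\sigma$ range over $[-1,1]$.

Write $w_j=N\Lambda z_j$. The diagonal term becomes $\Lambda P_j^{-1}(P_j+D)z_j$, and

$$\det(P_j+D)=p_j^4+(\beta-1)p_j^2-a\beta .$$

As a polynomial in $p_j^2$, this has exactly one positive root. So at $\beta=\beta_n^0$ it vanishes only for $j=n$. The diagonal blocks of $\mathcal K$ tend to $N$. Hence $0$ is an isolated simple eigenvalue at $(\beta,e)=(\beta_n^0,0)$, with eigenvector $z_j=\delta_{jn}\gamma_n$.

Using $P_n^{-1}D\gamma_n=-\gamma_n$ and $a>3$, we find at this point

$$\langle w,\partial_\beta\mathcal K\,w\rangle=-\gamma_n\cdot(\partial_\beta D)\gamma_n=(p_n^2+a)^2-8p_n^2>0 .$$

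Perturbation theory and the implicit function theorem give a unique nearby analytic root $\beta(e,\sigma)$, for small $|e|$ and $|\sigma|\le1$. Its kernel vector can be normalized so that $z_n=\gamma_n+O(e)$. By continuity, $\beta(e,\pm1)=\beta_n^\pm(e)$.

Solving the rows $j=0,\dots,n-1$ in turn gives

$$z_j=-\frac e2\big((P_j+D)^{-1}P_j+O(e)\big)z_{j+1},\qquad\text{hence}\qquad z_0=\Big(-\frac e2\Big)^n\big(\gamma_0+O(e)\big).$$

All the matrices $(P_j+D)^{-1}P_j$ are invertible, so $\gamma_0\ne0$. Differentiating the eigenvalue equation in $\sigma$ gives

$$\partial_\sigma\beta=-\frac{(e/2)\,|w_0|^2}{\langle w,\partial_\beta\mathcal K\,w\rangle}=-\frac{c_n}2\,e^{2n+1}\big(1+O(e)\big).$$

Integrating over $[-1,1]$ yields $g_n=c_ne^{2n+1}(1+O(e))$.

Finally, the substitution $w_j\mapsto(-1)^jw_j$ shows that $\beta(-e,-\sigma)=\beta(e,\sigma)$. So $g_n$ is odd in $e$, and the error is $O_n(e^{2n+3})$. ∎

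### End of the proof of Theorem 1

Fix $n\ge2$. By Result A, the ratio $g_n/G_n$ is positive and continuous on $(0,1)$.

As $e\to0$, we have $G_n\sim\frac4\pi(2n+1)(e/8)^{2n+1}$. By Theorem 2, the ratio has a finite positive limit.

As $e\to1$, we have $K\sim L/2$ and $q\to1$, so $G_n\sim2\pi^2(2n+1)/L^2$. Result B gives

$$\lim_{e\to1}\frac{g_n(e)}{G_n(e)}=\frac{2n-1}{2n+1}. \tag{20}$$

Thus $\log(g_n/G_n)$ is bounded on $(0,1)$ for each of the finitely many $n$ with $2\le n<n_0$. Together with Section 6, this proves the estimate for all $n\ge2$. Formula (20) also shows that the rate $1/n$ is optimal.

Likewise, $g_1/e^3$ is positive and continuous on $(0,1)$, with limits $c_1$ and $\frac18$ at the two ends. This proves the last assertion. ∎
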